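# Nondegeneracy of the critical Hartree bubble by reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Li, Liu, Tang and Xu that the bubble of the energy-critical Hartree equation is nondegenerate for all $N\ge3$ and $0<\lambda<N$. A triangle inequality on a hemisphere replaces spherical harmonics and the Funk–Hecke formula. The argument works in $L^1$, so it needs no decay estimates, and it applies to every solution for which the nonlocal term converges absolutely.

## 1. Introduction

Let $N\ge3$, $0<\lambda<N$ and $p=\frac{2N-\lambda}{N-2}>1$. Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $I_aF=|\cdot|^{-a}*F$. The bubble $u=\langle x\rangle^{2-N}$ solves

$$-\Delta u=\alpha\, I_\lambda(|u|^p)\,|u|^{p-2}u\qquad\text{in }\mathbb R^N \tag{1}$$

for a normalizing constant $\alpha=\alpha(N,\lambda)>0$, whose value we do not need. The linearized equation is

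$$-\Delta\varphi=\mathcal N\varphi:=\alpha p\,u^{p-1}I_\lambda(u^{p-1}\varphi)+\alpha(p-1)\,u^{p-2}I_\lambda(u^p)\,\varphi. \tag{2}$$

All functions are real-valued.

**Theorem.** *Let $\varphi$ solve (2) in the sense of distributions, with*

$$\int_{\mathbb R^N}|\varphi(x)|\,\langle x\rangle^{-N-2}\,dx<\infty. \tag{3}$$

*Then $\varphi$ is a linear combination of $\partial_1u,\dots,\partial_Nu$ and $\frac{N-2}{2}u+x\cdot\nabla u$.*

Every bounded function satisfies (3). The theorem therefore contains the main theorem of [8], which concerns bounded solutions vanishing at infinity. The statement for the other bubbles $\pm\delta^{(N-2)/2}u(\delta(x-x_0))$ follows by translation, dilation and change of sign.

Condition (3) only says that (2) makes sense. Indeed, $u^{p-1}=\langle x\rangle^{\lambda-N-2}$ and $|x-y|\le\langle x\rangle\langle y\rangle$, so (3) holds as soon as $I_\lambda(u^{p-1}|\varphi|)$ is finite at one point.

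### Previous results

Nondegeneracy was proved by Du and Yang [5] for $\lambda$ near $N$ and $N=3,4$, by Giacomoni, Wei and Yang [6] for $\lambda$ near $0$, and by Li, Tang and Xu [10] for $(N,\lambda)=(6,4)$. The full range is due to Li, Liu, Tang and Xu [8]. Their proof, the simplest I know of, has four parts:

1. pointwise estimates for Riesz potentials in three decay regimes;
2. an iteration that improves boundedness to $|\varphi|\le C\langle x\rangle^{2-N}$;
3. stereographic projection to an integral equation in $L^2(\mathbb S^N)$;
4. expansion in spherical harmonics, using the Funk–Hecke formula and the Gamma-function expression for every eigenvalue of the Riesz kernels.

The same authors passed to the energy space for $p\ge2$ by adding a Moser iteration [9]; see also [3, Appendix A]. The Funk–Hecke method has since been applied to the biharmonic analogue [12].

### What is new

The proof below keeps only part 3. Parts 1 and 2 are unnecessary because (3) already says that $\varphi/u\in L^1(\mathbb S^N)$. Part 4 is replaced by a reflection argument that works directly in $L^1$. As a by-product, the hypotheses of boundedness and decay disappear: the same proof covers every $L^q(\mathbb R^N)$, $1\le q\le\infty$, and hence also $\dot H^1(\mathbb R^N)$.

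We use no spectral theory, no sharp Sobolev or Hardy–Littlewood–Sobolev inequality, and no other nondegeneracy theorem. The only facts needed from PDE are the fundamental solution of $-\Delta$, Weyl's lemma, and the following standard consequence of the mean value property:

$$|D^2h(x)|\le C_N\,r^{-N-2}\int_{B_r(x)}|h|\qquad\text{for $h$ harmonic in }\mathbb R^N. \tag{4}$$

The ingredients have classical sources. The passage to the sphere goes back to Lieb [11] and was used for nondegeneracy in [4, 8]. Positivity of a kernel minus its reflection underlies polarization [1] and moving planes in integral form [2]. Testing against a positive eigenfunction is the Perron–Frobenius argument, which was applied to Hartree equations in [7, 10] after separation of variables.

In $\mathbb R^N$, such positivity arguments leave the radial solutions to be treated separately. Our observation is that on the sphere the bubble becomes constant, so *every* reflection is a symmetry, and only the constants are left over.

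## 2. A fixed-point equation on the sphere

Let $\mathbb S=\mathbb S^N\subset\mathbb R^{N+1}$. A *linear function* on $\mathbb S$ is one of the form $\ell(\xi)=e\cdot\xi$ with $e\in\mathbb R^{N+1}$. For $0<a<N$ put

$$P_af(\xi)=\frac1{m_a}\int_{\mathbb S}\frac{f(\eta)}{|\xi-\eta|^a}\,d\eta,\qquad m_a=\int_{\mathbb S}\frac{d\eta}{|\xi-\eta|^a}.$$

The number $m_a$ is finite and independent of $\xi$. Thus $P_a1=1$, and $P_a$ is bounded on $L^1(\mathbb S)$ by Tonelli's theorem. It has a symmetric kernel and commutes with orthogonal maps. Define

$$Tf=P_{N-2}\big(pP_\lambda f+(p-1)f\big).$$

**Lemma.** *For linear $\ell$ we have $P_a\ell=\kappa_a\ell$, where $\kappa_a=\frac a{2N-a}$.*

*Proof.* By symmetry about the axis through $\xi$,

$$\frac1{m_a}\int_{\mathbb S}|\xi-\eta|^{-a}\,\eta\,d\eta=\kappa\,\xi,$$

where $\kappa$ is the mean of $t=\xi\cdot\eta\in(-1,1)$ with respect to the weight $w(t)=(1-t)^{-a/2}(1-t^2)^{N/2-1}$. The function $(1-t^2)w$ vanishes at $\pm1$ and has derivative $\big(\frac a2(1+t)-Nt\big)w$. Integrating gives $\frac a2(1+\kappa)=N\kappa$. ∎

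In particular,

$$\kappa_{N-2}\,(p\kappa_\lambda+p-1)=\frac{N-2}{N+2}\Big(\frac{\lambda}{N-2}+\frac{N+2-\lambda}{N-2}\Big)=1. \tag{5}$$

Since the kernels are symmetric, it follows that for linear $\ell$ and $f\in L^1(\mathbb S)$,

$$T\ell=\ell,\qquad \int_{\mathbb S}(f-Tf)\,\ell=0. \tag{6}$$

**Proposition.** *If $f\in L^1(\mathbb S)$ and $Tf=f$, then $f$ is linear.*

*Proof.* By (6) we may subtract a linear function from $f$ and assume that $\int_{\mathbb S} f\ell=0$ for all linear $\ell$. We show that $f=0$.

Fix a unit vector $e$, and set

$$\ell(\xi)=e\cdot\xi,\qquad R\xi=\xi-2\ell(\xi)e,\qquad H=\{\xi\in\mathbb S:\ell(\xi)>0\}.$$

Call $g\in L^1(\mathbb S)$ *odd* if $g\circ R=-g$, and give the odd functions the norm $\|g\|=\int_H|g|\,\ell$. If $g$ is odd, then so is $P_ag$, and

$$P_ag(\xi)=\int_Hk_a(\xi,\eta)g(\eta)\,d\eta,\qquad k_a(\xi,\eta)=\frac{|\xi-\eta|^{-a}-|\xi-R\eta|^{-a}}{m_a}.$$

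Because $|\xi-R\eta|^2=|\xi-\eta|^2+4\ell(\xi)\ell(\eta)$, the kernel $k_a$ is symmetric and strictly positive on $H\times H$. Since $\ell$ is odd, the Lemma gives $\int_Hk_a(\xi,\eta)\ell(\xi)\,d\xi=\kappa_a\ell(\eta)$. The triangle inequality now yields

$$\|P_ag\|\le\int_H\int_Hk_a(\xi,\eta)\,|g(\eta)|\,\ell(\xi)\,d\eta\,d\xi=\kappa_a\|g\|. \tag{7}$$

As $k_a>0$, this inequality is strict if $g$ takes both signs on subsets of $H$ of positive measure.

Take $g=f-f\circ R$. This function is odd, satisfies $Tg=g$, and has $\int_Hg\ell=\int_{\mathbb S}f\ell=0$. If $g\neq0$, it must therefore take both signs on $H$. Then (7) and (5) give

$$\|g\|=\|Tg\|\le\kappa_{N-2}\big(p\|P_\lambda g\|+(p-1)\|g\|\big)<\kappa_{N-2}(p\kappa_\lambda+p-1)\|g\|=\|g\|,$$

a contradiction.

Hence $f\circ R=f$ in $L^1(\mathbb S)$ for every reflection $R$. Reflections generate $O(N+1)$, so $f$ is invariant under this group, and averaging over the group shows that $f$ is constant. Since $T1=2p-1\ne1$, the constant is $0$. ∎

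## 3. Proof of the theorem

**Step 1: change of variables.** Identify functions on $\mathbb R^N$ with functions on $\mathbb S$ through the stereographic projection

$$\xi(x)=\frac{(2x,\;1-|x|^2)}{1+|x|^2}.$$

It satisfies

$$|\xi(x)-\xi(y)|=\frac{2|x-y|}{\langle x\rangle\langle y\rangle},\qquad d\xi=2^N\langle x\rangle^{-2N}dx. \tag{8}$$

Put $f=\varphi/u$. By (8), condition (3) says exactly that $f\in L^1(\mathbb S)$. Moreover,

$$\partial_ju=-\tfrac{N-2}2\,u\,\xi_j\quad(1\le j\le N),\qquad \tfrac{N-2}2u+x\cdot\nabla u=\tfrac{N-2}2\,u\,\xi_{N+1}.$$

So we must show that $f$ is linear. By the Proposition, it suffices to prove $Tf=f$.

For $v\in L^1(\mathbb S)$, substituting (8) gives

$$I_a\big(\langle \cdot\rangle^{a-2N}v\big)=2^{a-N}m_a\,\langle x\rangle^{-a}P_av,$$

with absolute convergence almost everywhere. Let $G$ be the Newtonian potential operator, that is, the multiple of $I_{N-2}$ that inverts $-\Delta$. Take $a=\lambda$ and $a=N-2$, and recall that $u^p=\langle x\rangle^{\lambda-2N}$. We obtain

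$$\alpha u^{p-1}I_\lambda(u^pv)=c_1\langle x\rangle^{-N-2}P_\lambda v,\qquad G\big(\langle \cdot\rangle^{-N-2}v\big)=c_2\,u\,P_{N-2}v, \tag{9}$$

with constants $c_1,c_2>0$ independent of $v$.

For $F=\langle x\rangle^{-N-2}v$, the second identity shows that $G|F|$ is locally integrable. Hence $-\Delta GF=F$ in distributions, by Fubini's theorem. With $v=1$, (1) and (9) give $-\Delta u=c_1\langle x\rangle^{-N-2}$ and $\langle x\rangle^{-N-2}=-c_2\Delta u$. Thus $c_1c_2=1$, and (9) yields

$$\mathcal N\varphi=c_1\langle x\rangle^{-N-2}\big(pP_\lambda f+(p-1)f\big),\qquad G\mathcal N\varphi=u\,Tf.$$

**Step 2: Liouville's theorem.** By (2) and Weyl's lemma, the function

$$h=\varphi-G\mathcal N\varphi=u\,(f-Tf)$$

is harmonic in $\mathbb R^N$. It satisfies (3), because $f-Tf\in L^1(\mathbb S)$. For $r\ge\langle x\rangle$ and $y\in B_r(x)$ we have $r^{-N-2}\le C\langle y\rangle^{-N-2}$. So the right side of (4) tends to $0$ as $r\to\infty$, by dominated convergence. Therefore $h=b_0+b\cdot x$.

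By (6),

$$\int_{\mathbb S}\frac{b_0+b\cdot x}{u}\,\xi_j\,d\xi=0\qquad(1\le j\le N+1).$$

For $j\le N$, parity in $x_j$ leaves only the term $b_j\int_{\mathbb S} x_j\xi_j/u$. Since $x_j\xi_j>0$ almost everywhere, $b_j=0$.

For $j=N+1$ we are left with $b_0\int_{\mathbb S}\xi_{N+1}/u=0$. This integral is negative, because $1/u=\big(2/(1+\xi_{N+1})\big)^{(N-2)/2}$ is strictly decreasing in $\xi_{N+1}$. So $b_0=0$.

Thus $h=0$, that is, $Tf=f$. By the Proposition $f$ is linear, and the theorem is proved. ∎
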